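\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sH}{{\mathcal H}}

\begin{document}

\centerline{\LARGE\bf Word entropy and minimal factorial languages}

\vskip .3in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract:}
The word entropy of a function $f$ is the supremum of the entropies of the infinite words having at most $f(n)$ factors of each length $n$. Mauduit and Moreira proved that it coincides with the topological entropy of the subshift formed by these words. We give a short proof of their theorem, with no measure, covering or fractal dimension. Among the factorial sublanguages of full entropy we take a minimal one, and we observe that it is the set of factors of a single infinite word. We then recover their formula for the fractal dimensions of the associated set of real numbers.

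\section{Notations}

Let $q\ge 2$ be an integer and $A=\{0,\dots,q-1\}$. We write $A^*$ and $A^\N$ for the sets of finite and of infinite words on $A$, and $T$ for the shift on $A^\N$. The length of a word $v$ is $|v|$ and the cardinality of a set $S$ is $|S|$. Products $SS'$ and powers $S^k$ of subsets of $A^*$ refer to concatenation.

For $w\in A^\N$, let $L(w)$ be the set of its finite factors, $L_n(w)=L(w)\cap A^n$ and $p_w(n)=|L_n(w)|$. The word $w$ is {\it recurrent} if each of its factors occurs infinitely often.

\begin{definition}
A {\it factorial language} is a non-empty set $M\subset A^*$ containing all the factors of its elements. For such a language we put $M_n=M\cap A^n$.
\end{definition}

Fekete's lemma [Fek23] states that $a_n/n$ tends to $\inf_{n\ge1}a_n/n$ whenever $(a_n)_{n\ge1}$ is subadditive. As $M_{n+n'}\subset M_nM_{n'}$, every infinite factorial language therefore satisfies
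\begin{equation}\label{fekete}
\lim_{n\to\infty}\frac1n\log|M_n|=\inf_{n\ge1}\frac1n\log|M_n|.
\end{equation}
For $M=L(w)$, this number is the {\it entropy} $E(w)$ of $w$.

\begin{definition}
Let $h\ge0$ be fixed. The {\it weight} of a set $S\subset A^*$ is
$$\|S\|=\sum_{v\in S}e^{-h|v|}\in[0,+\infty],$$
and $S$ is {\it heavy} if its weight is infinite.
\end{definition}

Clearly $\|S\cup S'\|\le\|S\|+\|S'\|$ and $\|SS'\|\le\|S\|\,\|S'\|$.

\begin{claim}\label{heavy}
A factorial language $M$ is heavy if and only if $|M_n|\ge e^{hn}$ for every $n\ge1$.
\end{claim}

\begin{proof}
The condition says that $\|M_n\|\ge1$ for every $n\ge1$, so it is sufficient. Suppose that $\|M_n\|<1$ for some $n\ge1$, and let $B$ be the finite set of words of length less than $n$. Then $M\subset\bigcup_{k\ge0}(M_n)^kB$, whence $\|M\|\le\|B\|/(1-\|M_n\|)<\infty$.
\end{proof}

\section{Presentation of the results}

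To a function $f:\N\to\R^+$, Mauduit and Moreira [MM17] attach the sets
$$W(f)=\{w\in A^\N:\ p_w(n)\le f(n)\text{ for all }n\in\N\},\qquad \sL_n(f)=\bigcup_{w\in W(f)}L_n(w).$$
We assume throughout that $f\ge1$, since otherwise $W(f)$ is empty. The language $\sL(f)=\bigcup_n\sL_n(f)$ is then infinite and factorial, and its growth rate (\ref{fekete}) is the topological entropy $h_{top}(W(f),T)$.

\begin{definition}[{[MM17]}]
The {\it word entropy} and the {\it word complexity} of $f$ are
$$E_W(f)=\sup_{w\in W(f)}E(w)\qquad\text{and}\qquad P_f(n)=\max_{w\in W(f)}p_w(n).$$
\end{definition}

In Sections \ref{seclemma} and \ref{secmain} we prove the main theorem of [MM17] (Theorem 2.3 there), together with the complements given in its Lemma 4.3 and Corollary 4.4:

\begin{theorem}\label{main}
For every such function $f$,
$$E_W(f)=\lim_{n\to\infty}\frac1n\log|\sL_n(f)|=h_{top}(W(f),T),$$
and this number is also the limit of $\frac1n\log P_f(n)$. Moreover, some recurrent word $w\in W(f)$ satisfies $p_w(n)\ge\exp(E_W(f)n)$ for all $n\in\N$.
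\end{theorem}

Two proofs appear in [MM17]. One takes a generic point of an ergodic measure of maximal entropy, and so depends on the variational principle and the theory in [Wal82, Chapter 8]. The other covers $W(f)$ by countably many sets $W(g_m)$ defined from $P_f$, and bounds their box dimensions by a counting estimate from [MM10]. It reaches a contradiction through a lower bound for the Hausdorff measure of invariant compact sets, itself deduced from the dimension formula for regular Cantor sets.

The proof below needs none of these tools. We take a minimal heavy factorial language $M\subset\sL(f)$. If a word $u\in M$ were never followed in $M$ by a word $v\in M$, cutting at the first occurrence of $u$ would show that $M$ has finite weight. So all the words of $M$ can be strung together into one infinite word.

\begin{remark}
The closest earlier work concerns {\it entropy-minimal} systems, those whose proper subsystems all have smaller entropy. Coven and Sm\'{\i}tal [CS93] introduced them and showed that they are topologically transitive. Quas and Trow [QT00] showed that every subshift contains an entropy-minimal subshift of the same entropy. These two facts give a third route to Theorem \ref{main}, and our plan is the same: Step 1 below is the Quas--Trow statement for languages, and Step 2 is the Coven--Sm\'{\i}tal statement.

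With respect to that route, the simplification lies in Step 2. The usual dynamical argument excludes wandering open sets by Bowen's theorem [Bow70] that the non-wandering set carries all the entropy. For factorial languages a single cut gives transitivity directly, on the familiar pattern by which an ideal maximal for some property is shown to be prime. Step 3 is a classical construction (see [Lot02, Chapter 1]).
\end{remark}

In Section \ref{secdim}, which is not needed for Theorem \ref{main}, we deduce the dimension theorem [MM17, Theorem 5.1].

\section{A lemma concerning factorial languages}\label{seclemma}

\begin{lemma}\label{key}
Let $h\ge0$ and let $L$ be a heavy factorial language. There is a recurrent word $w\in A^\N$ such that $L(w)\subset L$ and $L(w)$ is heavy.
\end{lemma}

\begin{proof}
{\it Step 1: a minimal language.}
The intersection of a chain of heavy factorial languages is factorial. As $A^n$ is finite, it agrees in each length $n$ with some member of the chain, so it is heavy by Claim \ref{heavy}. By Zorn's lemma, $L$ contains a heavy factorial language $M$ which is minimal for inclusion.

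\smallskip
{\it Step 2: for all non-empty $u,v\in M$ there is $z\in A^*$ with $uzv\in M$.}
Let $M[u]$ be the set of words of $M$ in which $u$ does not occur. It is a factorial language strictly contained in $M$, so it has finite weight. The same holds for $M[v]$, and hence for
$$M[u]\ \cup\ M[u]\,u\,M[v].$$
Some word $x\in M$ therefore lies outside this set. As $x\notin M[u]$, we can cut it at the first occurrence of $u$ and write $x=x'ux''$ with $x'\in M[u]$ and $x''\in M$. Then $x''\notin M[v]$, so $v$ occurs in $x''$. Thus $x$ has a factor $uzv$, which belongs to $M$.

\smallskip
{\it Step 3: the infinite word.}
List the non-empty words of $M$ as $v_1,v_2,\dots$. By Step 2 we can choose $z_1,z_2,\dots$ successively so that $v_1z_1v_2\cdots z_kv_{k+1}\in M$ for every $k$. The word
$$w=v_1z_1v_2z_2v_3\cdots$$
contains every word of $M$ and has all its prefixes in $M$, so $L(w)=M$. It is recurrent because, by Step 2, every non-empty factor $u$ extends to a factor $uzu$.
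\end{proof}

\begin{remark}
Zorn's lemma is only a convenience. Starting from $L$, go through the non-empty words $u\in A^*$ in turn, and delete all the words containing $u$ whenever what remains is heavy. The limit $M$ is heavy, being the intersection of a chain. If $u\in M$ is non-empty, its deletion was refused, so $M[u]$ has finite weight. This is all that Step 2 uses.
\end{remark}

\section{Word entropy and topological entropy}\label{secmain}

\begin{proof}[Proof of Theorem \ref{main}]
Take $h=h_{top}(W(f),T)$. By (\ref{fekete}) we have $|\sL_n(f)|\ge e^{hn}$ for all $n$, so $\sL(f)$ is heavy. Let $w$ be the recurrent word given by Lemma \ref{key} for $L=\sL(f)$.

For each $n$, some prefix of $w$ contains all the words of $L_n(w)$. This prefix is a factor of some $w'\in W(f)$, so $p_w(n)\le p_{w'}(n)\le f(n)$. Hence $w\in W(f)$. As $L(w)$ is heavy, Claim \ref{heavy} gives
$$e^{hn}\le p_w(n)\le P_f(n)\le|\sL_n(f)|\qquad(n\in\N).$$
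It follows that $E(w)=\lim\frac1n\log P_f(n)=h$. Finally, every $y\in W(f)$ satisfies $p_y(n)\le|\sL_n(f)|$ and thus $E(y)\le h$. Therefore $E_W(f)=h$.
\end{proof}

\section{Application to fractal dimensions}\label{secdim}

Let $C(f)$ be the set of $x\in[0,1)$ whose expansion in base $q$ belongs to $W(f)$, the expansion ending in $0^\infty$ being used when there are two. (Adding the point $1$ would change nothing below.) Let $\psi(x)$ be the fractional part of $qx$, and let $\sH^s$ be the $s$-dimensional Hausdorff measure.

\begin{theorem}\label{dim}
Put $s=E_W(f)/\log q$. The Hausdorff and box dimensions of $C(f)$ are equal to $s$, and $\sH^s(C(f))\ge q^{-s}/2$. The same lower bound holds for the closure of the $\psi$-orbit of a suitable $x\in C(f)$.
\end{theorem}

We need an argument of Furstenberg [Fur67, Proposition III.1], which also underlies [MM17, Lemma 3.2]. In terms of weights it reads as follows.

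\begin{lemma}\label{prefix}
Let $h\ge0$, let $L$ be a heavy factorial language and let $P\subset A^*$ satisfy $\|P\|<1$. Then some $y\in A^\N$ with $L(y)\subset L$ has no prefix in $P$.
\end{lemma}

\begin{proof}
The empty word has weight $1$, so it is not in $P$. Let $R$ be the set of words of $L$ with no prefix in $P$. Removing prefixes belonging to $P$ for as long as possible shows that $L\subset\bigcup_{k\ge0}P^kR$. Hence $\|L\|\le\|R\|/(1-\|P\|)$, and $R$ is infinite. As $R$ is closed under taking prefixes, K\"onig's lemma gives an infinite word $y$ all of whose prefixes lie in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dim}]
For $y\in A^\N$ put $\pi(y)=\sum_{i\ge0}y_iq^{-i-1}$. For $v\in A^n$, the set $J_v=\pi(vA^\N)$ is a closed interval of length $q^{-n}$. The intervals $J_v$ with $v\in\sL_n(f)$ cover $C(f)$, so by Theorem \ref{main} its upper box dimension is at most $s$. It remains to prove the two bounds on $\sH^s$. If $s=0$, the point $x=0$ gives both, so we suppose $s>0$.

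Take $h=E_W(f)$ and $w$ as in Theorem \ref{main}. The closure of the $T$-orbit of $w$ is $X=\{y\in A^\N: L(y)\subset L(w)\}$, which is contained in $W(f)$. As $E(w)>0$, the word $w$ is not ultimately constant. So $x=\pi(w)$ lies in $C(f)$, we have $\psi^n(x)=\pi(T^nw)$ for all $n$, and the closure of the orbit of $x$ is $K=\pi(X)$. The set $K\setminus C(f)$ consists of $q$-adic rationals and is thus $\sH^s$-null. It therefore suffices to show that $\sH^s(K)\ge q^{-s}/2$.

Cover $K$ by countably many intervals $I_j$ of lengths $\ell_j\in(0,1)$, and define $n_j\in\N$ by $q^{-n_j-1}\le\ell_j<q^{-n_j}$. For each $j$, at most two words $v\in A^{n_j}$ are such that $J_v$ meets $I_j$. Let $P$ be the set of all the words so obtained. Every $y\in X$ has a prefix in $P$, so Lemma \ref{prefix} applied to $L(w)$ gives
$$1\le\|P\|\le2\sum_jq^{-sn_j}\le2q^s\sum_j\ell_j^s,$$
which is the required bound.
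\end{proof}

\begin{remark}
Lemma \ref{prefix} also yields a second short proof of Lemma \ref{key}, without the recurrence. It is closer in spirit to the covering arguments of [MM17, Lemmas 4.3 and 9.3]. List as $S_1,S_2,\dots$ the finite subsets of $A^*$ of weight less than $1$, and choose $k_i\ge1$ with $\|S_i\|^{k_i}\le3^{-i}$. Then $P=\bigcup_iS_i^{k_i}$ has weight at most $1/2$; let $y$ be given by Lemma \ref{prefix}. For all $n$ and $k$, the word $y$ has a prefix in $L_n(y)^k$. So $L_n(y)$ is none of the sets $S_i$, which means that $p_y(n)\ge e^{hn}$.
\end{remark}

\end{document}
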